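\documentclass[a4paper,10pt]{article}
\usepackage[left=2.8cm,right=2.8cm,bottom=2.5cm,top=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,bm}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\vc}[1]{\bm{#1}}
\newcommand{\tpl}{\mathsf{w}}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\loo}{{\Lambda[\tpl]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EKP}{E_{\mathrm{KP}}}
\newcommand{\ED}{E_{\mathrm{KP}}^{\mathcal D}}
\newcommand{\El}{E_{\mathrm{loop}}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Equilibrium equations for the Kirchhoff--Plateau problem\\ with self-contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Kirchhoff--Plateau problem one minimizes the energy of a closed, impenetrable elastic rod spanned by a liquid film. Whether minimizers satisfy the Euler--Lagrange equations has remained open. We prove that they do for all sufficiently thin rods of circular cross-section, whatever the knot type, the link type, and the surface tension. Self-contact is allowed, and nothing is assumed about the minimizer or its film. The traction of the film and the contact pressure are finite measures, the internal force has bounded variation, and, for smooth uniformly convex stored energies, the midline is of class $C^{2,1}$. The main tool is a Lipschitz estimate for the least spanning area as a function of the thickness of the rod, which persists where the rod touches itself. We also show that the equations can fail at the largest admissible thickness, and that with the spanning condition of the original formulation a minimizer need not exist. Existence holds, for general cross-sections, when that condition is referred to the midline.
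\end{abstract}

\section{Introduction}

A soap film pulls on its frame, and a flexible frame yields. The resulting variant of the Plateau problem was studied, for boundaries without thickness, by Bernatzki \& Ye \cite{BerYe01} and Giomi \& Mahadevan \cite{GioMah12}. Giusteri, Lussardi \& Fried \cite{GLF17} formulated it for a Kirchhoff rod that occupies a volume and may touch itself. They combined the rod theory of Schuricht \cite{Sch02} with the homotopic spanning condition of Harrison \& Pugh \cite{HarPug16}, in the form given by De Lellis, Ghiraldin \& Maggi \cite{DGM17}. Their main theorem \cite[Theorem 3.6]{GLF17} asserts that the total energy has a minimizer, with strains in $L^p$. Existence results for linked rods and for anisotropic surface energies were then obtained by Bevilacqua, Lussardi \& Marzocchi \cite{BLM19} and De Rosa \& Lussardi \cite{DeRLus22}.

These results do not say that forces and couples balance at a minimizer, a question explicitly left open in \cite{GLF17}. A formal derivation of the balance laws is due to Giusteri, Franceschini \& Fried \cite{GFF16}. Bevilacqua \& Lonati \cite{BevLon24} derived them for smooth planar configurations with a regular contact curve, and pointed out the two obstacles to a general result: the rod is heavily constrained, and the regularity of the set along which the film meets the rod is unknown. More is known about each component alone. King, Maggi \& Stuvard \cite{KMS22} obtained weak equilibrium equations for films on a fixed wire. For a rod of circular cross-section without a film, Schuricht \& von der Mosel \cite{SvM03} obtained the equations with measure-valued contact forces. They assume that the curvature bound is not attained, and need a transversality condition to ensure that the multiplier of the energy is not zero. For elastic knots of zero thickness, see the recent work of Reiter \& von der Mosel \cite{RvM26}.

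Our main result, Theorem \ref{thm:main}, concerns rods whose cross-section is a disk of radius $r$ and whose stored energy is convex, has growth of any order $p>1$, and is Lipschitz along the rod. The elastic response may be anisotropic and nonsmooth. We find $r_0>0$, depending only on the data, such that for every $r\le r_0$ a minimizer exists and \emph{every} minimizer, with \emph{every} optimal film, satisfies the equilibrium equations. The film acts through a normal traction whose total magnitude is at most an absolute constant times the surface tension times the length of the rod. The contact forces are frictionless and repulsive. For smooth uniformly convex stored energies the strains are Lipschitz continuous. The inactivity of the curvature bound and the transversality are proved rather than assumed.

The spanning condition needs some care. In \cite{GLF17} the film must meet every loop that is not contractible in the complement of the \emph{rod}. When the rod comes to touch itself, new loops of this kind can appear. The proof of \cite[Lemma 3.5]{GLF17} overlooks this, and we show in Theorem \ref{thm:nonexistence} that \cite[Theorem 3.6]{GLF17} does not hold as stated, even for a quadratic stored energy. We therefore use the loops that are not contractible in the complement of the \emph{midline}. Our arguments apply equally to the linking condition used by De Rosa \& Lussardi \cite{DeRLus22}. For thin circular rods the original functional has the same infimum as ours, so our main result also covers all of its minimizers whenever there are any.

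The central difficulty is to bound the traction in the narrow gaps between touching parts of the rod. There a film can have a long boundary and very little area. We compare the film with a competitor made of flat strips that run to the bottom of the gap. This replaces the cone comparison that is customary in the Plateau problem (see \cite{DGM17}), and it closes because $2\sqrt2/3<1$. A second ingredient is a deformation of the rod, generated by a convex potential, that opens all contacts at once without changing the length. The two are combined by exact penalization, a classical device (see Clarke \cite{Cla83}). The description of contact forces by a measure on pairs of points is taken from Schuricht \& von der Mosel \cite{SvM03} and Cantarella, Fu, Kusner \& Sullivan \cite{CFKS14}.

The problem is formulated in Section \ref{sec:formulation}, and existence and nonexistence are treated in Section \ref{sec:existence}. Section \ref{sec:film} contains the estimate for the film. In Section \ref{sec:EL} we prove the main result and show, in Theorem \ref{thm:thick}, that it cannot hold for every thickness.

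\section{Formulation of the problem}\label{sec:formulation}

\subsection{Energy of the bounding loop}

A configuration of a rod of length $L$ is described by its strain $\tpl=(w_1,w_2,w_3)$ in $L^1([0,L];\R^3)$; in the notation of \cite{GLF17}, $\tpl=(-\kappa_2,\kappa_1,\omega)$. The midline $\vc x=\vc x[\tpl]$ and the material frame $Q=Q[\tpl]:[0,L]\to SO(3)$ solve
\begin{equation}\label{eq:ode}
\vc x'=\vc t:=Q\vc e_3\,,\qquad Q'\vc a=Q(\tpl\times\vc a)\quad(\vc a\in\R^3)\,,\qquad \vc x(0)=\vc 0\,,\quad Q(0)=Q_0\,.
\end{equation}
The reference body is a compact set $\Omega\subset[0,L]\times\R^2$. As in \cite{DeRLus22}, all of its cross-sections contain the disk of some radius $r>0$ about the origin. We call the rod \emph{circular} if they all equal that closed disk. Identifying $\vc\zeta$ in $\R^2$ with $(\zeta_1,\zeta_2,0)$, we set
\[
\vc p(s,\vc\zeta):=\vc x(s)+Q(s)\vc\zeta\,,\qquad\loo:=\vc p(\Omega)\,.
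\]
The Jacobian determinant of $\vc p$ is $J=1-\zeta_1w_2+\zeta_2w_1$. Given an integrable mass density $\rho\geq0$ on $\Omega$, let $\rho_0(s)$ and $\vc\rho_1(s)$ be the integrals of $\rho$ and $\rho\vc\zeta$ over the cross-section at $s$. With stored energy $f$ and gravitational acceleration $\vc g$, the energy of the loop is
\[
\El(\tpl):=\int_0^Lf(\tpl(s),s)\,ds-\int_0^L\vc g\cdot(\rho_0\vc x+Q\vc\rho_1)\,ds\,.
\]

\subsection{The constraints}

We fix $Q_L$ in $SO(3)$ with $Q_L\vc e_3=Q_0\vc e_3$ and impose the closure and gluing conditions
\begin{equation}\label{eq:closure}
\vc x(L)=\vc 0\,,\qquad Q(L)=Q_L\,.
\end{equation}
The midline is then a $C^1$ curve on $\R/L\mathbb Z$, whose distance function we denote by $|s-s'|_L$. Non-interpenetration is expressed, following Ciarlet \& Ne\v cas \cite{CiaNec87} and Schuricht \cite{Sch02}, by
\begin{equation}\label{eq:ni}
J\ge0\ \text{ a.e.\ in }\Omega\,,\qquad\int_\Omega J\le\ha^3(\loo)\,.
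\end{equation}
We write $\Gamma$ for the image of $\vc x$, $d$ for the distance from $\Gamma$, and
\[
T_a=T_a(\vc x):=\{d\le a\}\,,\qquad D_a(s):=\{\vc x(s)+\vc z:\vc z\perp\vc t(s),\ |\vc z|<a\}\,.
\]
For a circular rod, $\loo=T_r$.

\begin{lem}\label{lem:disks}
If \eqref{eq:closure} and \eqref{eq:ni} hold, then $|\vc t'|\le1/r$ almost everywhere and the disks $D_r(s)$, $s\in\R/L\mathbb Z$, are pairwise disjoint. In particular, the midline is embedded.
\end{lem}
\begin{proof}
The first claim follows from $J\ge0$. The map $\vc p$ becomes Lipschitz after a change of the variable $s$, so the area formula applies. By \eqref{eq:ni}, almost every point has at most one preimage. For $\vc y$ in $\R^3$, set
\begin{equation}\label{eq:phi}
\varphi_{\vc y}:=(\vc y-\vc x)\cdot\vc t\,,\qquad\text{so that}\qquad\varphi_{\vc y}'=-1+(\vc y-\vc x)\cdot\vc t'\,.
\end{equation}
If $\vc y\in D_r(s)$, then $\varphi_{\vc y}$ vanishes at $s$ and is strictly decreasing near $s$. Hence every point near $\vc y$ lies in a disk $D_r(s')$ with $s'$ near $s$. A point common to two disks would thus give an open set of points with two preimages.
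\end{proof}

Finally, we prescribe the (tame) knot type of the midline and the link type of the rod. The latter is the linking number of $\vc x$ with the curve $\vc x+\epsilon Q\vc e_1$, closed up as in \cite{Sch02}. We denote by $U$ the set of strains that satisfy \eqref{eq:closure} and \eqref{eq:ni} and have the prescribed types.

\subsection{The spanning condition}

Let $\vc x$ be a closed embedded $C^1$ curve. We fix one of the following two conventions: a continuous loop in $\R^3\setminus\Gamma$ is \emph{essential} if
\begin{itemize}
\item[(a)] it is not contractible in $\R^3\setminus\Gamma$, or
\item[(b)] its linking number with $\vc x$ is $\pm1$.
\end{itemize}
In both cases the property is invariant under homotopy in $\R^3\setminus\Gamma$, and contractible loops do not have it.

We shall often use the following standard \emph{stability property}. Given $a>0$, every closed curve sufficiently $C^1$-close to $\vc x$ is the image of $\vc x$ under an ambient isotopy supported in $T_a$. The two curves therefore have the same knot type and the same essential loops outside $T_a$. If their frames satisfy \eqref{eq:closure} and are uniformly close, the link types also agree.

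\begin{defn}
Let $\Lambda\supset\Gamma$ be compact. A relatively closed subset $S$ of $\R^3\setminus\Lambda$ \emph{spans} $\Lambda$ if it meets every essential loop contained in $\R^3\setminus\Lambda$. The infimum of $\ha^2(S)$ over such sets is denoted by $A(\vc x,\Lambda)$, and $A(\vc x,a):=A(\vc x,T_a)$. A countably $\ha^2$-rectifiable spanning set that attains the infimum is an \emph{optimal film}.
\end{defn}

Since $\Lambda\cup S$ is closed, it is equivalent to test only smooth embedded loops. A loop that avoids the cone over $\Gamma$ with vertex $\vc x(0)$ can be dilated away from the vertex and then contracted, without meeting $\Gamma$. Hence
\begin{equation}\label{eq:cone}
A(\vc x,\Lambda)\le\frac12\int_0^L|\vc x(s)-\vc x(0)|\,ds\le\frac{L^2}8\,.
\end{equation}
We use the following result of De Lellis, Ghiraldin \& Maggi \cite[Theorems 2 and 4]{DGM17}. Let $\Lambda$ be closed, and let $\mathcal C$ be a family of smooth embedded loops in $\R^3\setminus\Lambda$ that is closed by homotopy. If the infimum of $\ha^2$ over the relatively closed subsets of $\R^3\setminus\Lambda$ meeting all loops of $\mathcal C$ is finite, then it is attained by a countably $\ha^2$-rectifiable set that is $(\mathbf M,0,\infty)$-minimal in the sense of Almgren. By \eqref{eq:cone}, optimal films always exist.

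\subsection{The Kirchhoff--Plateau problem}

Given the surface tension $\sigma>0$, the problem is to minimize over $U$ the functional
\[
\EKP(\tpl):=\El(\tpl)+2\sigma A(\vc x[\tpl],\loo)\,.
\]
We denote by $\ED$ the functional of \cite{GLF17}, in which the film must meet all loops that are not contractible in $\R^3\setminus\loo$. Clearly $\ED\ge\EKP$. For a circular rod and convention (a),
\begin{equation}\label{eq:agree}
\ED(\tpl)=\EKP(\tpl)\quad\text{if the disks $D_{r'}(s)$ are pairwise disjoint for some $r'>r$.}
\end{equation}
Indeed, in that case both $\R^3\setminus\Gamma$ and $\R^3\setminus T_r$ retract by deformation, along the radii of the disks, onto $\{d\ge(r+r')/2\}$.

\section{Existence and nonexistence of global minimizers}\label{sec:existence}

We begin with an existence theorem for general cross-sections. Its proof follows the scheme of \cite{GLF17}, with the stability property supplying the missing step. For convention (b) and energies coercive in $L^p$, the result is due to De Rosa \& Lussardi \cite{DeRLus22}.

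\begin{thm}[Existence]\label{thm:existence}
Let $f:\R^3\times[0,L]\to\R\cup\{+\infty\}$ be a normal integrand, convex in its first argument. Assume that $f(\mathsf a,s)\ge\psi(|a_3|)$, where $\psi$ is bounded below and $\psi(a)/a\to+\infty$ as $a\to+\infty$. If $\El$ is finite at some point of $U$, then $\EKP$ has a minimizer in $U$, spanned by an $(\mathbf M,0,\infty)$-minimal optimal film.
\end{thm}
\begin{proof}
The infimum is finite by \eqref{eq:cone}. Along a minimizing sequence $\{\tpl_k\}$, the first two components are bounded by Lemma \ref{lem:disks} and the third is equi-integrable. Up to a subsequence, $\tpl_k\rightharpoonup\tpl$ in $L^1$. By \eqref{eq:ode} and the Arzel\`a--Ascoli theorem, the frames and the maps $\vc p$ converge uniformly. Conditions \eqref{eq:closure} and \eqref{eq:ni} pass to the limit, since $J$ is affine in $\tpl$ and the volume of compact sets is upper semicontinuous. The limit midline is embedded by Lemma \ref{lem:disks}, so $\tpl\in U$ by stability. The functional $\El$ is weakly lower semicontinuous by convexity.

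Let $S_k$ be optimal films and let $\mu_k$ be the restriction of $\ha^2$ to $S_k$. We may assume that $\mu_k\stackrel{*}{\rightharpoonup}\mu$, and we set $S:=\operatorname{spt}\mu\setminus\loo$. Each $S_k$ is stationary outside $\Lambda[\tpl_k]$. The monotonicity formula \cite[\S17]{Sim83} gives $\mu_k(B_a(\vc y))\ge\pi a^2$ for balls centered on $\operatorname{spt}\mu_k$ and disjoint from $\Lambda[\tpl_k]$. Thus $\mu$ has lower density at least one at every point of $S$, and $\ha^2(S)\le\mu(\R^3)\le\liminf_k\ha^2(S_k)$ by \cite[\S3]{Sim83}.

It remains to show that $S$ spans $\loo$. Otherwise some smooth embedded essential loop has a closed tubular neighborhood $O$ disjoint from $\loo\cup S$, and $\mu_k(O)\to0$. By stability, for large $k$ all the parallel loops that fill $O$ are essential for $\vc x[\tpl_k]$ and avoid $\Lambda[\tpl_k]$, so they meet $S_k$. A fixed Lipschitz map then sends $S_k\cap O$ onto a disk, which contradicts $\mu_k(O)\to0$.
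\end{proof}

\begin{thm}[Nonexistence for the original spanning condition]\label{thm:nonexistence}
Let $L>0$, $\sigma>0$, and $\vc g=\vc0$. Consider an unknotted circular rod with $Q_L=Q_0$ and link type zero. For every sufficiently small $r$ there are $\Theta>0$ and a smooth function $\mathsf a_*$ such that, for $f(\mathsf a,s)=\Theta|\mathsf a-\mathsf a_*(s)|^2$, the infimum of $\ED$ over $U$ is finite and is not attained.
\end{thm}
\begin{proof}
We use convention (a). Take a smooth family $\{\vc x_a\}_{0\le a\le a_0}$ of closed curves of length $L$, lying in the plane orthogonal to $Q_0\vc e_1$ and shaped like the outline of a letter C. The two tips of the letter are strictly convex arcs at distance $2a$. The curves are embedded, except that the tips of $\vc x_0$ touch at one point. We frame them with $Q\vc e_1$ constant and position them as in \eqref{eq:ode}; let $\tpl_a$ be the strains. If $r$ is small, then $\tpl_a\in U$ for $a\ge r$, and \eqref{eq:agree} applies for $a>r$.

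Choose a line in the plane at distance $2L$ from the origin. Let $\Pi$ rotate each point of $\R^3$ about this line into the half-plane containing the origin. The map $\Pi$ is $1$-Lipschitz and is smooth off the line, where its fibers are circles. Let $\mathsf B(\tpl)$ be the signed area enclosed by $\Pi\circ\vc x[\tpl]$, defined by the usual line integral and oriented so that $\mathsf B(\tpl_r)>0$. It is a smooth functional on $L^2$, and its differential at $\tpl_r$ is represented by a smooth function $\mathsf b$.

Let $\tpl\in U$ be close to $\tpl_r$ in $L^2$. Then $\Pi\circ\vc x[\tpl]$ is a regular Jordan curve of length at most $L$. Its signed curvature $k$ has integral $2\pi$ and satisfies $|k|\le C(1+|\tpl|)$, with $C$ independent of $r$. Let $\mathcal P(\tpl)$ be the set of points inside this curve at distance greater than $r$ from it. The fibers over $\mathcal P(\tpl)$ avoid $\loo$ and link the midline once, so
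\[
A(\vc x[\tpl],r)\ge\ha^2(\mathcal P(\tpl))\,.
\]
The remaining interior points lie on inner normal segments of length $r$. At distance $z$ along such a segment, the Jacobian of the normal map is $|1-zk|=1-zk+2(zk-1)_+$. For small $r$, the inequality $zk>1$ forces $|\tpl|\ge2\|\tpl_r\|_\infty+2$, whence $(zk-1)_+\le C|\tpl-\tpl_r|^2$. Therefore
\begin{equation}\label{eq:planar}
A(\vc x[\tpl],r)\ge\mathsf B(\tpl)-rL+\pi r^2-C\|\tpl-\tpl_r\|_2^2\,.
\end{equation}
For $a\ge r$ the flat set $\mathcal P(\tpl_a)$ itself spans, so that $A(\vc x_a,r)=\mathsf B(\tpl_a)-rL+\pi r^2$.

Now take
\[
f(\mathsf a,s):=\Theta|\mathsf a-\tpl_r(s)|^2-2\sigma\,\mathsf b(s)\cdot(\mathsf a-\tpl_r(s))\,,
\]
which has the required form up to an irrelevant function of $s$. By \eqref{eq:planar},
\[
\EKP(\tpl)-\EKP(\tpl_r)\ge(\Theta-C)\|\tpl-\tpl_r\|_2^2
\]
in a neighborhood of $\tpl_r$ that does not depend on $\Theta$. Outside that neighborhood the difference is at least $\Theta\|\tpl-\tpl_r\|_2^2-C\|\tpl-\tpl_r\|_2-\sigma L^2/4$. For large $\Theta$, the strain $\tpl_r$ is thus the only minimizer of $\EKP$. Since $\ED\ge\EKP$ and $\ED(\tpl_a)=\EKP(\tpl_a)\to\EKP(\tpl_r)$ as $a\downarrow r$, the infimum of $\ED$ equals $\EKP(\tpl_r)$ and can be attained only at $\tpl_r$.

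However, $\Lambda[\tpl_r]$ contains the segment joining the tips. With an arc of $\vc x_r$, this segment forms a Jordan curve around the bay of the letter C. The bay contains a disk disjoint from $\Lambda[\tpl_r]\cup\mathcal P(\tpl_r)$. The fibers over that disk link the Jordan curve, so they are not contractible in $\R^3\setminus\Lambda[\tpl_r]$. The image under $\Pi$ of any film admissible for $\ED$ thus contains both the disk and $\mathcal P(\tpl_r)$. Hence $\ED(\tpl_r)>\EKP(\tpl_r)$.
\end{proof}

\section{Dependence of the film energy on the thickness}\label{sec:film}

In this section $\vc x$ is a closed embedded curve of length $L$, parametrized by arc length, and $b>0$ is a small absolute constant. The symbols $c$ and $O(\cdot)$ refer to absolute constants that do not depend on $b$, while $C$ may depend on $b$.

\begin{lem}\label{lem:plug}
Let $S$ be an optimal film for a compact set $\Lambda\supset\Gamma$ and let $B$ be a closed cube of side $a$. Then
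\begin{equation}\label{eq:density}
\ha^2(S\cap B)\le ca\big(a+\ha^1(\Gamma\cap B)\big)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:coarse}
A(\vc x,a')\le A(\vc x,a)+cLa\qquad\text{for }0<a'\le a\,.
\end{equation}
\end{lem}
\begin{proof}
For $\vc q$ in $\operatorname{int}(B)\setminus\Gamma$, set
\[
Y_B:=\de B\cup\big(B\cap\{\vc q+\lambda(\vc y-\vc q):\vc y\in\Gamma\cap B,\ \lambda\ge1\}\big)\,.
\]
This compact set has area at most $6a^2+ca^2\int_{\Gamma\cap B}|\vc y-\vc q|^{-1}d\ha^1(\vc y)$. By averaging, we can choose $\vc q$ so that this is bounded by the right-hand side of \eqref{eq:density}. The set $B\setminus Y_B$ is star-shaped and avoids $\Gamma$. Thus every essential loop that meets $B$ meets $Y_B$, and comparison with $((S\setminus B)\cup Y_B)\setminus\Lambda$ gives \eqref{eq:density}.

For $a\ge L$, \eqref{eq:coarse} follows from \eqref{eq:cone}. For $a<L$, at most $cL/a$ closed cubes of a grid of side $a$ meet $T_a$. Replace the part of an optimal film for $T_a$ that lies in these cubes by the corresponding sets $Y_B\setminus T_{a'}$. The result spans $T_{a'}$.
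\end{proof}

\begin{defn}
The curve $\vc x$ is \emph{$r$-slender} if it is of class $C^{1,1}$ with $|\vc x''|\le b/r$, and $|\vc x(s)-\vc x(s')|\ge2r$ whenever $|s-s'|_L\ge4r$.
\end{defn}

The tube $T_r$ about a slender curve may touch itself, and larger tubes may overlap. Until the end of the section we assume that $\vc x$ is $1$-slender. In particular, $L\geq1$.

Fix $\vc q$ in $T_2$. For $\vc y$ in $B_1(\vc q)$, the function $\frac12|\vc x(\cdot)-\vc y|^2$ has second derivative $1+O(b)$ on each component of $\{s:|\vc x(s)-\vc q|<10\}$. We call \emph{strands} the finitely many components on which $\vc x$ comes within distance $4$ of $\vc q$. On the $i$th strand this function has a unique minimum point $s_i(\vc y)$, which is Lipschitz with gradient $(1+O(b))\vc t(s_i)$. Set $d_i:=|\vc y-\vc x(s_i)|$. Where $d_i\ge1/2$, differentiation gives
\begin{equation}\label{eq:hessian}
\nabla d_i=\vc\nu_i:=\frac{\vc y-\vc x(s_i)}{d_i}\,,\qquad\nabla^2d_i=\frac1{d_i}(\vc t(s_i)\times\vc\nu_i)\otimes(\vc t(s_i)\times\vc\nu_i)+O(b)\quad\text{a.e.}
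\end{equation}
For $i\ne j$ we have $|s_i-s_j|_L\ge8$, so that $|\vc x(s_i)-\vc x(s_j)|\ge2$. It follows that
\begin{equation}\label{eq:antipodal}
d_i+d_j\ge2\qquad\text{and}\qquad d_id_j|\vc\nu_i+\vc\nu_j|^2\le(d_i+d_j)^2-4\,.
\end{equation}
We measure the width of the gap between strands by
\[
H:=\min\Big\{b^3,\ \min_{i\ne j}(d_i+d_j-2)\Big\}\,.
\]
The points $s_i$ that can contribute are the local minimum points of $|\vc y-\vc x(\cdot)|$ with value less than $2+b^3$, so $H$ does not depend on $\vc q$. We set $H=b^3$ outside $T_2$. Then $H$ is nonnegative and $2$-Lipschitz on $\R^3$, and \eqref{eq:antipodal} gives
\begin{equation}\label{eq:gradH}
|\nabla H|^2\le5H\qquad\text{a.e.\ in }\{d>1\}\,.
\end{equation}

\begin{lem}\label{lem:chart}
Let $0\le\eps\le b^3$, $d(\vc q)\ge1$, and $H(\vc q)<b^3$, and set $I:=[-b,b]$. There are orthonormal coordinates $(\vc y',y_3)=(y_1,y_2,y_3)$ centered at $\vc q$, a number $\alpha$ in $[1,2]$, and functions $\phi_1,\phi_2:I^2\to(-b,b)$ of class $C^{1,1}$, with gradients $O(b)$, such that
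\[
G:=I^3\setminus T_{1+\eps}=\{\vc y\in I^3:\phi_1(\vc y')<y_3<\phi_2(\vc y')\}\,.
\]
The function $h:=\phi_2-\phi_1+3\eps$ is nonnegative and satisfies
\begin{equation}\label{eq:h}
\de_{22}h\ge\alpha-cb\,,\qquad|\de_{12}h|\le cb\,,\qquad|\nabla h|^2\le2(\alpha+cb)h\,,\qquad h(y_1,\pm b)\ge b^2/4\,,
\end{equation}
and $H\ge\min\{b^3,h/2\}$ on $G$.
\end{lem}
\begin{proof}
Two strands, say the first and the second, have $1\le d_i(\vc q)<1+b^3$. By \eqref{eq:antipodal}, $\vc\nu_1+\vc\nu_2=O(b^{3/2})$ at $\vc q$. A third strand with $d_j(\vc q)\le1.1$ would have $|\vc\nu_j+\vc\nu_i|^2<1/2$ for $i=1,2$, which is then impossible. Thus only these two strands affect $T_{1+\eps}$ and $H$ in a cube of side $20b$ centered at $\vc q$.

Take $\vc e_3=\vc\nu_1(\vc q)$. By \eqref{eq:hessian}, in the cube $[-10b,10b]^3$ we have
\[
\nabla d_1=\vc e_3+O(b)\,,\qquad\nabla d_2=-\vc e_3+O(b)\,,\qquad\nabla^2d_i=\vc a_i\otimes\vc a_i+O(b)\,,
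\]
with constant unit vectors $\vc a_i\perp\vc e_3$. Choose the other axes so that $\vc a_1\otimes\vc a_1+\vc a_2\otimes\vc a_2=\operatorname{diag}(2-\alpha,\alpha,0)$ with $\alpha\ge1$. By the implicit function theorem, $\{d_i=1+\eps\}$ is the graph of a function $\phi_i=O(b^2)$ on $[-10b,10b]^2$, with $\nabla\phi_i=-\nabla_{\vc y'}d_i/\de_3d_i$. Consequently
\begin{equation}\label{eq:taylor}
h(\vc0)=O(b^3)\,,\qquad\nabla h(\vc0)=O(b^{3/2})\,,\qquad\nabla^2h=\operatorname{diag}(2-\alpha,\alpha)+O(b)\,.
\end{equation}
At points between the two graphs, whichever lies above,
\[
0\le d_1+d_2-2=2\eps+(1+O(b))(\phi_2-\phi_1)\,.
\]
This gives $h\ge0$ on $[-10b,10b]^2$ and the lower bound for $H$. For $\vc y'$ in $I^2$ we have $|\nabla h(\vc y')|\le3b$. With $\alpha':=\alpha+cb$, Taylor's formula therefore gives
\[
0\le h\big(\vc y'-\nabla h(\vc y')/\alpha'\big)\le h(\vc y')-|\nabla h(\vc y')|^2/(2\alpha')\,,
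\]
which is the third inequality in \eqref{eq:h}. The others follow directly from \eqref{eq:taylor}.
\end{proof}

The cubes $I^3$ centered at the points of a maximal $b$-separated subset of $\{d\ge1,\ H<b^3\}$ cover that set. They have bounded overlap, and there are at most $CL$ of them. In each one, the set $\{h\le2\lambda\}$ meets every line parallel to the $y_2$-axis in an interval of length at most $c\sqrt\lambda$. Taking $\eps=0$, we obtain
\begin{equation}\label{eq:volume}
\ha^3(\{d>1,\ H\le\lambda\})\le CL\lambda^{3/2}\qquad\text{for }0<\lambda<b^3\,.
\end{equation}

The next lemma is the key estimate. A strip of film that crosses a gap of width $H$ has area about $H$ times its length, so the integral below plays the role of the length of the contact line.

\begin{lem}\label{lem:key}
If $0<\eps\le b^3$ and $S$ is an optimal film for $T_{1+\eps}$, then
\[
\int_{S\cap T_2}\frac{d\ha^2}{H}\le CL\,.
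\]
\end{lem}
\begin{proof}
We work in a cube given by Lemma \ref{lem:chart} and regard $h$ as a function on $G$, where $h>3\eps$. Let
\[
\theta:=\frac{y_3-\phi_1}{h-3\eps}\in(0,1)
\]
be the relative height, and use $(y_1,y_2,\theta)$ as coordinates on $G$. Let $v(y_1)$ be the minimum point of $h(y_1,\cdot)$ in $I$. By \eqref{eq:h}, $v$ is $1$-Lipschitz. Denote by $\beta$ the union of the graph of $v$ and the two sides $\{|y_1|=b\}$ of $I^2$, so that $\ha^1(\beta)\le cb$. For $3\eps<\lambda\le\lambda_0:=b^2/4$, set
\[
G_\lambda:=G\cap\{h<\lambda\}\,,\qquad Z_\lambda:=S\cap G\cap\{h=\lambda\}\,.
\]
We call $G\cap\{h=\lambda\}$ the wall. For almost every $\lambda$ the set $Z_\lambda$ is countably $\ha^1$-rectifiable and has finite length. Fix such a $\lambda<\lambda_0$.

\emph{Step 1: the competitor.} On the wall, $\theta$ has Lipschitz constant at most $(1+cb)/(\lambda-3\eps)$. By the coarea formula there is $\theta_0$ in $(0,1)$ with
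\begin{equation}\label{eq:count}
\#\big(Z_\lambda\cap\{\theta=\theta_0\}\big)\le\frac{1+cb}{\lambda-3\eps}\,\ha^1(Z_\lambda)\,.
\end{equation}
We define three relatively closed subsets of $\R^3\setminus T_{1+\eps}$.
\begin{itemize}
\item $V_\lambda$ is the part of $G\cap\{h\le\lambda\}$ that lies over $\beta$.
\item $W_\lambda$ consists of the points of the wall for which the closed vertical segment joining them to the height $\theta_0$ meets $Z_\lambda$.
\item $Y_\lambda$ is a union of flat strips, one for each $\vc z$ in $Z_\lambda\cap\{\theta=\theta_0\}$. The strip is the part of $G$ that lies over the closed segment from $(z_1,z_2)$ to $(z_1,v(z_1))$.
\end{itemize}
The relative boundary of $G_\lambda$ in $\R^3\setminus T_{1+\eps}$ is contained in the union of the wall and $V_\lambda$. Hence
\[
S':=(S\setminus G_\lambda)\cup V_\lambda\cup W_\lambda\cup Y_\lambda
\]
is relatively closed.

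\emph{Step 2: $S'$ spans.} Suppose that an essential loop $\gamma$ avoids $T_{1+\eps}\cup S'$. For $\vc y$ in $G_\lambda\setminus V_\lambda$, let $\bar y_2$ be the solution of $h(y_1,\bar y_2)=\lambda$ that lies on the same side of $v(y_1)$ as $y_2$. By \eqref{eq:h} it exists, is unique, and depends continuously on $\vc y$. For $\eta>0$, define
\[
R_\eta(y_1,y_2,\theta):=\Big(y_1,\ \bar y_2,\ \theta_0+(\theta-\theta_0)\Big(1-\frac{\lambda-h(\vc y')}\eta\Big)_+\Big)\qquad\text{on }G_\lambda\setminus V_\lambda\,,
\]
and let $R_\eta$ be the identity outside $G_\lambda$. This map is continuous on $\R^3\setminus(T_{1+\eps}\cup V_\lambda)$ and takes values outside $T_{1+\eps}$. It moves points only within the convex set $I^3$, which avoids $\Gamma$. Thus $R_\eta\circ\gamma$ is essential, and $R_\eta(\vc y_\eta)\in S$ for some $\vc y_\eta$ on $\gamma$.

Since $\gamma$ avoids $S\setminus G_\lambda$, the point $\vc y_\eta$ lies in $G_\lambda$. Since $\gamma$ avoids $Y_\lambda$, we have $\lambda-h(\vc y_\eta)<\eta$. Along a sequence $\eta\to0$, the points $\vc y_\eta$ converge to a point $\vc y$ of $\gamma$ on the wall, and $R_\eta(\vc y_\eta)$ converges to a point of the vertical segment from $\vc y$ to the height $\theta_0$. That point is outside $T_{1+\eps}$, so it belongs to $S$. Hence $\vc y\in W_\lambda$, a contradiction.

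\emph{Step 3: areas.} We have
\[
\ha^2(V_\lambda)\le\int_{\beta\cap\{h\le\lambda\}}h\,d\ha^1\,,\qquad\ha^2(W_\lambda)\le\lambda\ha^1(Z_\lambda)\le b\sqrt\lambda\,\ha^1(Z_\lambda)\,.
\]
Consider a strip whose base has length $l$, and put $\alpha'':=\alpha-cb$. At distance $z$ from the minimum point we have $|\de_2h|\ge\alpha''z$, and so $h\le\lambda-\alpha''(l^2-z^2)/2$. The integral of $h$ over the base is therefore at most
\[
\lambda l-\frac{\alpha''l^3}3\le\frac23\,\frac{\lambda^{3/2}}{\sqrt{\alpha''}}\,.
\]
The height of the strip is $(h-3\eps)_+\le h(\lambda-3\eps)/\lambda$. Using \eqref{eq:count} and $\ha^2(S)\le\ha^2(S')$, we find
\begin{equation}\label{eq:comparison}
\ha^2(S\cap G_\lambda)\le\int_{\beta\cap\{h\le\lambda\}}h\,d\ha^1+\frac23(1+cb)\sqrt{\frac\lambda\alpha}\;\ha^1(Z_\lambda)\,.
\end{equation}

\emph{Step 4: integration.} Let $\mathcal I$ be the integral of $1/h$ over $S\cap G_{\lambda_0}$, which is finite because $h>3\eps$. By the coarea formula and \eqref{eq:h},
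\[
\int_{3\eps}^{\lambda_0}\lambda^{-3/2}\ha^1(Z_\lambda)\,d\lambda\le\int_{S\cap G_{\lambda_0}}h^{-3/2}|\nabla h|\,d\ha^2\le(1+cb)\sqrt{2\alpha}\;\mathcal I\,.
\]
Dividing \eqref{eq:comparison} by $\lambda^2$ and integrating over $(3\eps,\lambda_0)$, we thus obtain
\[
\mathcal I-\frac{\ha^2(S\cap G_{\lambda_0})}{\lambda_0}\le\ha^1(\beta)+\frac{2\sqrt2}3(1+cb)\,\mathcal I\,.
\]
For small $b$ the last coefficient is less than $0.95$, so $\mathcal I\le C(1+\ha^2(S\cap G))$. Since $H\ge\min\{b^3,h/2\}$, the integral of $1/H$ over $S\cap G$ obeys a bound of the same form. We conclude by summing over the cubes, since $H=b^3$ on the rest of $S$ and $\ha^2(S\cap T_2)\le cL$ by \eqref{eq:density}.
\end{proof}

From now on $b<1/10$ is fixed so that the preceding arguments apply.

\begin{thm}[Lipschitz dependence on the thickness]\label{thm:Lipschitz}
There is an absolute constant $C_0$ such that every $r$-slender curve $\vc x$ of length $L$ satisfies
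\[
A(\vc x,r)\le A(\vc x,r+\eps)+C_0L\eps\qquad\text{for all }\eps\ge0\,.
\]
\end{thm}
\begin{proof}
By scaling we take $r=1$. Let $N\ge8$ be an absolute constant, chosen below. By \eqref{eq:coarse} we may assume that $0<3N\eps<b^3$. Let $S$ be an optimal film for $T_{1+\eps}$, and define
\[
\chi:=\min\Big\{1,\ \frac{2(H-4|d-1|)_+}{\max\{H,N\eps\}}\Big\}\,,\qquad\vc X:=\chi\nabla d\,,\qquad\Phi:=\mathrm{id}-\eps\vc X\,.
\]
Where $\chi>0$ only one strand realizes the distance $d$, for otherwise $H\le2(d-1)<H/2$. By \eqref{eq:hessian}, the field $\vc X$, extended by zero, is Lipschitz with $|\nabla\vc X|\le c/\max\{H,N\eps\}$. It vanishes near $\Gamma$ and outside $T_2$. We fix $N$ so that $\eps\vc X$ is $\frac12$-Lipschitz. Then $\Phi$ is a homeomorphism, isotopic to the identity through homeomorphisms that fix $\Gamma$. The closed set $\Phi(T_{1+\eps}\cup S)$ therefore meets every essential loop. By Lemma \ref{lem:key},
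\[
\ha^2(\Phi(S))\le\ha^2(S)+c\eps\int_{S\cap T_2}\frac{d\ha^2}H\le\ha^2(S)+CL\eps\,.
\]
We have $d\circ\Phi=d-\eps\chi$. If $\vc y\in T_{1+\eps}$ and $\Phi(\vc y)\notin T_1$, then $0<d(\vc y)-1\le\eps$ and $\chi(\vc y)<1$, which forces $H(\vc y)<N\eps$. Hence
\begin{equation}\label{eq:leftover}
\Phi(T_{1+\eps})\setminus T_1\subset\{H<2N\eps\}\,.
\end{equation}

By the coarea formula, \eqref{eq:gradH}, and \eqref{eq:volume}, there is $\lambda$ in $(2N\eps,3N\eps)$ with $\ha^2(\{d>1,\ H=\lambda\})\le CL\eps$. Let $\mathcal G$ be the union of the faces of a cubic grid of side $1/2$. By Fubini's theorem and \eqref{eq:volume}, we can translate it so that $\ha^2(\mathcal G\cap\{d>1,\ H\le\lambda\})\le CL\eps$. Set
\[
S':=\Big(\big(\Phi(S)\cap\{H\ge\lambda\}\big)\cup\{H=\lambda\}\cup\big(\mathcal G\cap\{H\le\lambda\}\big)\Big)\setminus T_1\,.
\]
By \eqref{eq:leftover}, $S'$ is relatively closed in $\R^3\setminus T_1$. Consider an essential loop outside $T_1$ that avoids $\{H=\lambda\}$. If it lies in $\{H>\lambda\}$, it meets $\Phi(S)$, again by \eqref{eq:leftover}. If it lies in $\{H<\lambda\}$, it meets $\mathcal G$, since otherwise it would lie in a cube of diameter less than one, which avoids $\Gamma$. Thus $S'$ spans $T_1$, and $\ha^2(S')\le\ha^2(S)+CL\eps$.
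\end{proof}

\section{Equilibrium equations and regularity of minimizers}\label{sec:EL}

We now consider circular rods of radius $r\le L$. We assume that $f(\cdot,s)$ is convex and that, for some $p$ in $(1,\infty)$ and some positive constants $C_1$ and $C_2$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
C_1|\mathsf a|^p-C_2\le f(\mathsf a,s)\le C_2(1+|\mathsf a|^p)\,,\qquad|\vc g|\rho_0(s)\le C_2\,,\\
|f(\mathsf a,s)-f(\mathsf a,s')|\le C_2(1+|\mathsf a|^p)|s-s'|\,.
\end{gathered}
\end{equation}
The subgradients of $f(\cdot,s)$ at $\mathsf a$ are then bounded by $C(1+|\mathsf a|^{p-1})$. By the \emph{data} we mean $L$, $p$, $C_1$, $C_2$, $\sigma$, $Q_0$, $Q_L$, and the knot and link types. Constants $C$ now depend only on the data, and in particular not on $r$.

Fix a smooth strain $\tpl^\circ$ that satisfies \eqref{eq:closure} and has an embedded midline and the prescribed types. Choose $E_0$ and $M$, depending only on the data, so that
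\[
\El(\tpl^\circ)+\sigma L^2/4\le E_0\qquad\text{and}\qquad\El(\tpl)\le E_0\ \Longrightarrow\ \|\tpl\|_p\le M-1\,.
\]
Let $\mathcal M$ be the set of strains that satisfy \eqref{eq:closure} and $\|\tpl\|_p\le M$. Define $\ell$ by $M(2\ell)^{1-1/p}=1/10$. For $\tpl$ in $\mathcal M$ the tangent varies by at most $1/10$ on intervals of length $2\ell$. Hence $2\ell<L/2$ and
\begin{equation}\label{eq:chord}
|\vc t(s)\cdot(\vc x(s')-\vc x(s))|\ge0.9\,|s-s'|_L\qquad\text{if }|s-s'|_L\le2\ell\,.
\end{equation}
We measure the distance of the midline from itself by
\[
\Delta(\vc x):=\min\big\{|\vc x(s)-\vc x(s')|:|s-s'|_L\ge\ell\big\}\,.
\]
If $\Delta(\vc x)>0$, the midline is embedded. If $\Delta(\vc x)<0.9\,\ell$, every minimizing pair has $|s-s'|_L>2\ell$, so its chord is orthogonal to both tangents.

\begin{lem}\label{lem:Delta}
Let $\tpl\in\mathcal M$ and $4r\le\ell$. If \eqref{eq:ni} holds, then $\Delta(\vc x)\ge2r$. Conversely, if $\Delta(\vc x)\ge2r$ and $r\|\tpl\|_\infty\le b$, then $\vc x$ is $r$-slender, \eqref{eq:ni} holds, and the disks $D_{r'}(s)$ are pairwise disjoint for $r'=\min\{\Delta(\vc x)/2,2r\}$.
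\end{lem}
\begin{proof}
If $\Delta(\vc x)<2r$, the midpoint of a minimizing chord lies in two disks $D_r$, which Lemma \ref{lem:disks} excludes. For the converse, slenderness follows from \eqref{eq:chord}. If $\vc y\in D_{r'}(s)\cap D_{r'}(s')$, then $|s-s'|_L<\ell$, and so $|s-s'|_L<5r$ by \eqref{eq:chord}. Between $s$ and $s'$ the function in \eqref{eq:phi} has derivative at most $-1+7b<0$, whence $s=s'$. Since $J>0$, the area formula gives \eqref{eq:ni}.
\end{proof}

The following lemma takes the place of a transversality hypothesis.

\begin{lem}\label{lem:expansion}
There is $\delta>0$, depending only on the data, with the following property. If $\tpl\in\mathcal M$ and $0<\Delta(\vc x)\le\delta$, then for all small $\eps>0$ there are strains $\tpl_\eps$ satisfying \eqref{eq:closure}, with midlines $\vc x_\eps$, such that $Q[\tpl_\eps]\to Q[\tpl]$ uniformly as $\eps\to0$ and
\begin{gather*}
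\Delta(\vc x_\eps)\ge(1+\eps)\Delta(\vc x)\,,\qquad\|\vc x_\eps-\vc x\|_\infty\le C\eps\,,\qquad\El(\tpl_\eps)\le\El(\tpl)+C\eps\,,\\
\|\tpl_\eps\|_q\le(1+C\eps)\|\tpl\|_q+C\eps\qquad\text{for }q=p\text{ and }q=\infty\,.
\end{gather*}
\end{lem}
\begin{proof}
Define $\delta$ by $\frac17\log(\ell/\delta)=ML^{1-1/p}+2$ and consider the vector field
\[
\vc X(\vc y):=\int_0^L\frac{\vc y-\vc x(z)}{(|\vc y-\vc x(z)|^2+\delta^2)^{1/2}}\,dz\,.
\]
We have $|\vc X|\le L$, and the first two derivatives of $\vc X$ are bounded by $C$. After an integration by parts, the mean rate at which $\vc X$ stretches the midline is seen to satisfy
\[
k:=\frac1L\int_0^L\vc t\cdot\nabla\vc X(\vc x)\vc t\,ds=-\frac1L\int_0^L\vc X(\vc x)\cdot\vc t'\,ds\le ML^{1-1/p}\,.
\]
On the other hand, for every unit vector $\vc e$,
\[
\vc e\cdot\nabla\vc X(\vc y)\vc e=\int_0^L\frac{|\vc e\times(\vc y-\vc x(z))|^2+\delta^2}{(|\vc y-\vc x(z)|^2+\delta^2)^{3/2}}\,dz\,.
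\]
Let $(s,s')$ be a minimizing pair for $\Delta(\vc x)$, let $\vc e$ be the direction of its chord, and let $\vc y$ lie on the chord. Suppose that $a:=|z-s|_L$ lies in $[\delta,\ell]$. Since $\vc e\perp\vc t(s)$, \eqref{eq:chord} gives $|\vc e\times(\vc y-\vc x(z))|\ge0.9\,a$. Also $|\vc y-\vc x(z)|^2+\delta^2\le5a^2$. Therefore
\begin{equation}\label{eq:stretch}
\vc e\cdot\nabla\vc X(\vc y)\vc e\ge\frac{2\cdot0.81}{5^{3/2}}\int_\delta^\ell\frac{da}a\ge\frac17\log\frac\ell\delta\ge k+2\,.
\end{equation}

Let $\vc z_\eps:=c_\eps(\vc x+\eps\vc X(\vc x))$, where $c_\eps=1-k\eps+O(\eps^2)$ is chosen so that $\vc z_\eps$ has length $L$. Its arc length $s_\eps(s)$ satisfies $|s_\eps'-1|\le C\eps$. Let $R_\eps(s)$ be the rotation of least angle that takes $\vc t(s)$ to the unit tangent of $\vc z_\eps$. It is a smooth function of $\eps$, $\vc t(s)$, and $\nabla\vc X(\vc x(s))$, equal to the identity when $\eps=0$. Thus
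\[
R_\eps(0)=R_\eps(L)\,,\qquad|R_\eps-\mathrm{Id}|\le C\eps\,,\qquad|R_\eps'|\le C\eps(1+|\tpl|)\,.
\]
We define the new midline and frame by
\[
\vc x_\eps\circ s_\eps:=R_\eps(0)^{-1}(\vc z_\eps-\vc z_\eps(0))\,,\qquad Q_\eps\circ s_\eps:=R_\eps(0)^{-1}R_\eps Q\,.
\]
They satisfy \eqref{eq:ode} and \eqref{eq:closure}, with a strain such that $|\tpl_\eps\circ s_\eps-\tpl|\le C\eps(1+|\tpl|)$. Moreover, $Q_\eps\to Q$ uniformly, and $\|\vc x_\eps-\vc x\|_\infty+\|Q_\eps-Q\|_1\le C\eps$ because $\|Q'\|_1\le C$. The bounds for the norms and for the energy follow from \eqref{eq:hyp} and a change of variables.

By \eqref{eq:stretch} and continuity, $|\vc z_\eps(s)-\vc z_\eps(s')|\ge(1+\eps)\Delta(\vc x)$ for small $\eps$ and all pairs in a fixed neighborhood of the set of minimizing pairs. For the other pairs with $|s-s'|_L\ge\ell/2$, the distance $|\vc x(s)-\vc x(s')|$ exceeds $\Delta(\vc x)$ by a fixed amount, so the same inequality holds for small $\eps$. This proves the bound for $\Delta(\vc x_\eps)$.
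\end{proof}

By a \emph{variation} of $\tpl$ we mean a family $\tpl_\eps=\tpl+\eps\mathsf v+o(\eps)$ in $L^p$, $\eps\downarrow0$, that satisfies \eqref{eq:closure}. The solution of \eqref{eq:ode} depends smoothly on the strain. Hence, uniformly in $s$, we have $\vc x_\eps=\vc x+\eps\vc\xi+o(\eps)$ and $Q_\eps\vc a=Q\vc a+\eps\vc\vartheta\times Q\vc a+o(\eps)$, where
\begin{equation}\label{eq:linearized}
\vc\vartheta(s)=\int_0^sQ\mathsf v\,,\qquad\vc\xi(s)=\int_0^s\vc\vartheta\times\vc t\,.
\end{equation}

\begin{lem}\label{lem:multiplier}
Let $\tpl\in\mathcal M$ and let $\Psi$ be a continuous sublinear functional on $C([0,L];\R^3)$. Assume that
\[
\El(\tpl_\eps)-\El(\tpl)+\eps\Psi(\vc\xi)\ge o(\eps)
\]
for every variation. Then there are a vector measure $\vc\varphi$ on $[0,L]$ with $-\int\vc\xi\cdot d\vc\varphi\le\Psi(\vc\xi)$ for all continuous $\vc\xi$, a function $\vc n$ of bounded variation with $\vc n'+\rho_0\vc g+\vc\varphi=\vc0$ in the sense of distributions on $(0,L)$, and a Lipschitz function $\vc m$ such that
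\begin{equation}\label{eq:couple}
\vc m'+\vc t\times\vc n+Q\vc\rho_1\times\vc g=\vc0\qquad\text{and}\qquad Q^T\vc m\in\de_{\mathsf a}f(\tpl,s)\qquad\text{a.e.}
\end{equation}
Moreover, $\|\vc m'\|_\infty\le C(1+|\vc\varphi|([0,L]))$.
\end{lem}
\begin{proof}
The differential of the constraint \eqref{eq:closure} is $\mathsf v\mapsto(\vc\xi(L),\vc\vartheta(L))$. For constant vectors $\vc n_0$ and $\vc m_0$,
\[
\vc n_0\cdot\vc\xi(L)+\vc m_0\cdot\vc\vartheta(L)=\int_0^L(\vc m_0-\vc x\times\vc n_0)\cdot Q\mathsf v\,ds\,.
\]
A closed curve is not straight, so $\vc m_0-\vc x\times\vc n_0$ vanishes identically only if $\vc n_0=\vc m_0=\vc0$. The differential is therefore onto and, by the implicit function theorem, every $\mathsf v$ in its kernel comes from a variation. Since the midlines of the elements of $\mathcal M$ form a compact subset of $C^1$, we also have
\begin{equation}\label{eq:reactions}
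|\vc n_0|+|\vc m_0|\le C\|\vc m_0-\vc x\times\vc n_0\|_1\,.
\end{equation}

The stored energy is convex and continuous on $L^p$, and its subgradients at $\tpl$ are the selections $\mathsf m$ of $\de_{\mathsf a}f(\tpl,\cdot)$ in $L^{p'}$, where $p'=p/(p-1)$. By assumption, the continuous sublinear functional $\mathsf v\mapsto\El'(\tpl;\mathsf v)+\Psi(\vc\xi)$ is nonnegative on the kernel above. The sum and chain rules for convex subdifferentials \cite[Chapter I]{EkeTem76} give $\mathsf m$, $\vc\varphi$, $\vc n_0$, and $\vc m_0$, with $-\vc\varphi\in\de\Psi(\vc 0)$, such that for all $\mathsf v$ in $L^p$
\[
\int_0^L\mathsf m\cdot\mathsf v\,ds=\int\vc\xi\cdot d\vc\varphi+\int_0^L\big(\rho_0\vc g\cdot\vc\xi+(Q\vc\rho_1\times\vc g)\cdot\vc\vartheta\big)\,ds+\vc n_0\cdot\vc\xi(L)+\vc m_0\cdot\vc\vartheta(L)\,.
\]
Set
\[
\vc n(s):=\vc n_0+\vc\varphi((s,L])+\int_s^L\rho_0\vc g\,,\qquad\vc m(s):=\vc m_0+\int_s^L(\vc t\times\vc n+Q\vc\rho_1\times\vc g)\,.
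\]
By \eqref{eq:linearized} and two integrations by parts, the right-hand side of the preceding identity equals $\int_0^L\vc m\cdot Q\mathsf v\,ds$. Hence $\mathsf m=Q^T\vc m$, which proves \eqref{eq:couple}. Finally, $\|\vc m\|_{p'}\le C$, and $\vc m$ differs from $\vc m_0-\vc x\times\vc n_0$ by at most $C(1+|\vc\varphi|([0,L]))$. By \eqref{eq:reactions}, this quantity also bounds $\vc n_0$, hence $\vc n$ and $\vc m'$, up to a constant factor.
\end{proof}

Theorem \ref{thm:Lipschitz} requires a curvature bound, which we can derive only from the equilibrium equations. To break this circle, we first minimize a functional that is Lipschitz in the midline by construction. For embedded $\vc x$ we set
\[
\tilde A(\vc x):=\inf_{\eta\ge0}\big\{A(\vc x,r+\eta)+C_0L\eta\big\}\,.
\]
Then $0\le\tilde A(\vc x)\le A(\vc x,r)$, and the second inequality is an equality for $r$-slender curves by Theorem \ref{thm:Lipschitz}. The inclusion $T_a(\vc x)\subset T_{a+\|\vc x-\vc z\|_\infty}(\vc z)$, its symmetric counterpart, and stability give
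\begin{equation}\label{eq:tildeLip}
|\tilde A(\vc z)-\tilde A(\vc x)|\le C_0L\|\vc z-\vc x\|_\infty\qquad\text{for $\vc z$ sufficiently $C^1$-close to $\vc x$.}
\end{equation}
Let $U'$ be the set of strains in $\mathcal M$ that have $\Delta(\vc x)\ge r$ and the prescribed knot and link types. For $P>0$, define on $U'$
\[
F(\tpl):=\El(\tpl)+2\sigma\tilde A(\vc x)+\frac Pr\big(2r-\Delta(\vc x)\big)_+\,.
\]

\begin{lem}\label{lem:penalty}
There are $P>0$ and $r_0>0$, depending only on the data, such that for $r\le r_0$ the functionals $F$ on $U'$ and $\EKP$ on $U$ attain the same minimum and have the same minimizers. Each minimizer has an $r$-slender midline and satisfies
\[
\|\tpl\|_p\le M-1\,,\qquad\Delta(\vc x)\ge2r\,,\qquad r\|\tpl\|_\infty\le Cr^{1-1/p}\le b/2\,.
\]
\end{lem}
\begin{proof}
We require that $2r_0\le\min\{\delta,\ell/2,\Delta(\vc x[\tpl^\circ])\}$. Then $\tpl^\circ\in U'$ and $F(\tpl^\circ)\le E_0$ by \eqref{eq:cone}. Weak convergence in $\mathcal M$ implies uniform convergence of the frames. By stability and \eqref{eq:tildeLip}, $U'$ is weakly compact and $F$ is weakly lower semicontinuous on it. Let $\tpl$ be any minimizer of $F$. Since $\El(\tpl)\le E_0$, we have $\|\tpl\|_p\le M-1$.

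If $r\le\Delta(\vc x)<2r$, the strains of Lemma \ref{lem:expansion} belong to $U'$ for small $\eps$, and $F(\tpl_\eps)\le F(\tpl)+C\eps-P\eps$ with $C$ independent of $P$. We fix $P>C$ and conclude that $\Delta(\vc x)\ge2r$.

It follows that every variation of $\tpl$ lies in $U'$ for small $\eps$. By \eqref{eq:tildeLip}, Lemma \ref{lem:multiplier} applies with $\Psi(\vc\xi)=(2\sigma C_0L+2P/r)\|\vc\xi\|_\infty$, and gives $\|\vc m'\|_\infty\le C/r$. Since $\|\vc m\|_{p'}\le C$, every interval of length $r$ contains a point where $|\vc m|\le Cr^{-1/p'}$. Hence $\|\vc m\|_\infty\le Cr^{-1/p'}$. The inequality $f(\mathsf0,s)\ge f(\tpl,s)-Q^T\vc m\cdot\tpl$ and \eqref{eq:hyp} now yield
\[
|\tpl|\le C\big(1+|\vc m|^{1/(p-1)}\big)\le Cr^{-1/p}\,.
\]
We decrease $r_0$ so that $Cr_0^{1-1/p}\le b/2$. By Lemma \ref{lem:Delta}, $\vc x$ is $r$-slender and $\tpl\in U$. Therefore $\EKP(\tpl)=F(\tpl)\le E_0$.

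Conversely, let $\hat\tpl\in U$ satisfy $\EKP(\hat\tpl)\le E_0$. Then $\hat\tpl\in\mathcal M$, and $\Delta(\vc x[\hat\tpl])\ge2r$ by Lemma \ref{lem:Delta}. Thus $\hat\tpl\in U'$ and
\[
\EKP(\tpl)=F(\tpl)\le F(\hat\tpl)\le\EKP(\hat\tpl)\,.
\]
This shows that $\tpl$ minimizes $\EKP$ and that every minimizer of $\EKP$ minimizes $F$.
\end{proof}

To state the main result, we introduce the compact sets
\begin{align*}
\Sigma&:=\big\{(s,\vc\nu):s\in[0,L],\ |\vc\nu|=1,\ \vc\nu\perp\vc t(s)\big\}\,,\\
\mathcal K&:=\big\{(s,s')\in[0,L]^2:|s-s'|_L\ge4r,\ |\vc x(s)-\vc x(s')|=2r\big\}\,.
\end{align*}
The first parametrizes the lateral surface of the rod through $(s,\vc\nu)\mapsto\vc x(s)+r\vc\nu$. The second, which may be empty, consists of the pairs of cross-sections in contact. On $\mathcal K$ we write $\vc e(s,s'):=(\vc x(s)-\vc x(s'))/(2r)$.

\begin{thm}[Main result]\label{thm:main}
Consider a circular rod with a convex stored energy, and assume \eqref{eq:hyp}. There are constants $r_0>0$ and $C$, depending only on the data, such that the following statements hold for every radius $r\le r_0$ and under either spanning convention.
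\begin{itemize}
\item[\rm(i)] The functional $\EKP$ has a minimizer in $U$. Every minimizer satisfies $r\|\tpl\|_\infty\le Cr^{1-1/p}<1$, so the constraint $J\ge0$ is nowhere active.
\item[\rm(ii)] Let $\tpl$ be any minimizer and let $S$ be any optimal film for $\loo$. There are nonnegative Radon measures $\tau$ on $\Sigma$ and $\varpi$ on $\mathcal K$, with
\[
\tau(\Sigma)\le C_0L\qquad\text{and}\qquad\varpi(\mathcal K)\le C/r\,,
\]
a force $\vc n$ of bounded variation, and a Lipschitz couple $\vc m$, such that \eqref{eq:couple} holds and
\begin{gather}
\int_S\dive_S\vc X\,d\ha^2=-\int_\Sigma\vc X(\vc x(s)+r\vc\nu)\cdot\vc\nu\,d\tau\,,\label{eq:film}\\
\int_0^L\big(\vc n\cdot\vc\xi'-\rho_0\vc g\cdot\vc\xi\big)\,ds=2\sigma\int_\Sigma\vc\xi(s)\cdot\vc\nu\,d\tau+\int_{\mathcal K}(\vc\xi(s)-\vc\xi(s'))\cdot\vc e\,d\varpi\label{eq:force}
\end{gather}
for all $\vc X$ in $C^1_c(\R^3;\R^3)$ and all $\vc\xi$ in $C^1_c((0,L);\R^3)$. On $\mathcal K$, the vector $\vc e$ is orthogonal to $\vc t(s)$ and $\vc t(s')$.
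\item[\rm(iii)] If $f$ is of class $C^2$ and $\nabla^2_{\mathsf a}f$ is positive definite, then every minimizer $\tpl$ is Lipschitz continuous, and its midline belongs to $C^{2,1}([0,L];\R^3)$.
\item[\rm(iv)] Under convention {\rm(a)}, $\inf_U\ED=\min_U\EKP$. Every minimizer of $\ED$ minimizes $\EKP$, and its rectifiable least-area films in the sense of {\rm\cite{GLF17}} are optimal films. Hence {\rm(i)--(iii)} apply to them.
\end{itemize}
\end{thm}
\begin{proof}
Statement (i) is contained in Lemma \ref{lem:penalty}. To prove (ii), recall from that lemma that $\tpl$ minimizes $F$, that its variations lie in $U'$, and that $\tilde A(\vc x)=\ha^2(S)$. We estimate the last two terms of $F$ along a variation.

For $\vc X$ in $C^1_c(\R^3;\R^3)$ and continuous $\vc\xi$, write
\[
\delta S(\vc X):=\int_S\dive_S\vc X\,d\ha^2\,,\qquad\psi_{\vc X,\vc\xi}(s,\vc\nu):=\big(\vc X(\vc x(s)+r\vc\nu)-\vc\xi(s)\big)\cdot\vc\nu\,,
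\]
and let $\Phi_\eps:=\mathrm{id}+\eps\vc X$. Every point of $T_r(\vc x)$ has the form $\vc y=\vc x(s)+a\vc\nu$ with $(s,\vc\nu)\in\Sigma$ and $0\le a\le r$, and
\[
\Phi_\eps(\vc y)-\vc x_\eps(s)=a\vc\nu+\eps(\vc X(\vc y)-\vc\xi(s))+o(\eps)
\]
uniformly. This vector can be longer than $r$ only if $r-a=O(\eps)$, and its length is then at most $r+\eps\psi_{\vc X,\vc\xi}(s,\vc\nu)+o(\eps)$. Hence
\[
\Phi_\eps(T_r(\vc x))\subset T_{r+\eta}(\vc x_\eps)\qquad\text{with}\qquad0\le\eta=\eps\max_\Sigma(\psi_{\vc X,\vc\xi})_++o(\eps)\,.
\]
For small $\eps$, a loop outside $T_{r+\eta}(\vc x_\eps)$ that is essential for $\vc x_\eps$ is also essential for $\vc x$, by stability. So is its preimage under $\Phi_\eps$, which is uniformly close to it and avoids $T_r(\vc x)$. Thus $\Phi_\eps(S)\setminus T_{r+\eta}(\vc x_\eps)$ spans $T_{r+\eta}(\vc x_\eps)$, and $\tilde A(\vc x_\eps)\le\ha^2(\Phi_\eps(S))+C_0L\eta$. It follows that
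\begin{equation}\label{eq:Psi1}
\limsup_{\eps\downarrow0}\frac{\tilde A(\vc x_\eps)-\tilde A(\vc x)}\eps\le\Psi_1(\vc\xi):=\inf_{\vc X}\Big\{\delta S(\vc X)+C_0L\max_\Sigma(\psi_{\vc X,\vc\xi})_+\Big\}\,.
\end{equation}
The constant variation shows that $\Psi_1(\vc0)\ge0$. The expression in braces is sublinear in $(\vc X,\vc\xi)$ and $C_0L$-Lipschitz in $\vc\xi$. Therefore $\Psi_1$ is finite, continuous, and sublinear on $C([0,L];\R^3)$.

By \eqref{eq:chord}, $\mathcal K$ is empty if $\Delta(\vc x)>2r$, and it is the set of minimizing pairs if $\Delta(\vc x)=2r$. This proves the orthogonality claim. It also gives
\[
\frac Pr\big(2r-\Delta(\vc x_\eps)\big)_+\le\eps\Psi_2(\vc\xi)+o(\eps)\,,\qquad\Psi_2(\vc\xi):=\frac Pr\max_{\mathcal K}\big((\vc\xi(s')-\vc\xi(s))\cdot\vc e\big)_+\,,
\]
with $\Psi_2=0$ if $\mathcal K$ is empty.

Lemma \ref{lem:multiplier} now applies with $\Psi=2\sigma\Psi_1+\Psi_2$ and provides $\vc\varphi$, $\vc n$, and $\vc m$. By the sum rule, $-\int\vc\xi\cdot d\vc\varphi=2\sigma l_1(\vc\xi)+l_2(\vc\xi)$ with linear functionals $l_i\le\Psi_i$. By the definition in \eqref{eq:Psi1},
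\[
l_1(\vc\xi)-\delta S(\vc X)\le C_0L\max_\Sigma(\psi_{\vc X,\vc\xi})_+\qquad\text{for all }\vc X\text{ and }\vc\xi\,.
\]
The left-hand side is linear, so it vanishes whenever $\psi_{\vc X,\vc\xi}$ does. It thus defines a linear functional on a subspace of $C(\Sigma)$, dominated by $\psi\mapsto C_0L\max\psi_+$. By the Hahn--Banach and Riesz theorems there is a nonnegative measure $\tau$, of mass at most $C_0L$, such that
\[
l_1(\vc\xi)-\delta S(\vc X)=\int_\Sigma\psi_{\vc X,\vc\xi}\,d\tau\,.
\]
Taking $\vc\xi=\vc0$ gives \eqref{eq:film}, and taking $\vc X=\vc0$ gives $l_1(\vc\xi)=-\int_\Sigma\vc\xi\cdot\vc\nu\,d\tau$. In the same way, $l_2(\vc\xi)=\int_{\mathcal K}(\vc\xi(s')-\vc\xi(s))\cdot\vc e\,d\varpi$ for a nonnegative measure $\varpi$ of mass at most $P/r$. The equation $\vc n'+\rho_0\vc g+\vc\varphi=\vc0$ is now \eqref{eq:force}, and (ii) is proved.

Under the assumptions of (iii), the function $\nabla_{\mathsf a}f(\tpl(s),s)=Q(s)^T\vc m(s)$ is Lipschitz and $\tpl$ is bounded. On bounded sets, $\nabla_{\mathsf a}f$ is uniformly strongly monotone in $\mathsf a$ and Lipschitz in $s$. Hence $\tpl$ is Lipschitz, and so is $\vc x''=Q(\tpl\times\vc e_3)$.

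To prove (iv), let $\tpl$ minimize $\EKP$. If $\Delta(\vc x)>2r$, then $\ED(\tpl)=\EKP(\tpl)$ by Lemma \ref{lem:Delta} and \eqref{eq:agree}. If $\Delta(\vc x)=2r$, the strains of Lemma \ref{lem:expansion} belong to $U'$ and satisfy $\Delta(\vc x_\eps)>2r$ and $r\|\tpl_\eps\|_\infty\le b$ for small $\eps$. By Lemma \ref{lem:Delta} they belong to $U$, and
\[
\ED(\tpl_\eps)=\EKP(\tpl_\eps)=F(\tpl_\eps)\le F(\tpl)+C\eps=\EKP(\tpl)+C\eps\,.
\]
Since $\ED\ge\EKP$, the two infima agree. At a minimizer of $\ED$ the two functionals, and hence the two least areas, must then coincide.
\end{proof}

If the rod does not touch itself and $S$ is a surface that is smooth up to its boundary, \eqref{eq:film} says that $S$ meets the rod orthogonally and that $\tau$ is arc length on the contact line. Equations \eqref{eq:force} and \eqref{eq:couple} are the balances of forces and couples, together with the constitutive law. We finally show that some restriction on the thickness is necessary.

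\begin{thm}[Failure at the largest thickness]\label{thm:thick}
Consider an unknotted circular rod with $r=L/(2\pi)$, $Q_L=Q_0$, link type one, and $\vc g=\vc0$. Let $f(\mathsf a,s)=\frac12(k_1a_1^2+k_2a_2^2+k_3a_3^2)$, with positive constants $k_i$ and $k_1\ne k_2$. Then $\EKP$ has minimizers, their midlines are circles, and none of them satisfies \eqref{eq:couple}, \eqref{eq:film}, and \eqref{eq:force}. This remains true if one admits arbitrary contact forces in the plane of the circle and adds to the constitutive law an arbitrary reaction couple normal to that plane.
\end{thm}
\begin{proof}
A uniformly twisted circle belongs to $U$, so minimizers exist by Theorem \ref{thm:existence}. By Lemma \ref{lem:disks}, every admissible midline has total curvature at most $2\pi$. By Fenchel's theorem it is a circle of radius $r$. Let $\vc N$ be its inner normal and $\vc B=\vc t\times\vc N$, and write $Q\vc e_1=\cos\theta\,\vc N+\sin\theta\,\vc B$. Then $w_1=r^{-1}\sin\theta$ and $w_2=r^{-1}\cos\theta$, and the constitutive law gives
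\[
\vc m\cdot\vc N=\frac{k_1-k_2}{2r}\sin2\theta\,.
\]
Since the link type is one, $\theta$ makes a full turn. This function therefore has at least four zeros in $[0,L)$ and is not identically zero.

The flat disk bounded by the midline lies in $\loo$, so optimal films have zero area. The map $(s,\vc\nu)\mapsto\vc x(s)+r\vc\nu$, with $s$ taken modulo $L$, is injective except where $\vc\nu=\vc N(s)$. By \eqref{eq:film}, $\tau$ is concentrated on that set. All loads thus lie in the plane of the circle, and $\vc n\cdot\vc B$ is a constant $n_3$. By \eqref{eq:couple}, the component of $\vc m$ in the plane has derivative $n_3\vc N=n_3r\vc t'$. It follows that $\vc m\cdot\vc N=\vc m_0\cdot\vc N$ for a constant vector $\vc m_0$. Such a function either vanishes identically or has exactly two zeros in $[0,L)$, a contradiction.
\end{proof}

\section{Concluding remarks}

For thin rods of circular cross-section, the minimizers of the Kirchhoff--Plateau energy are equilibria in the mechanical sense, however complicated the set of self-contact or the film may be. The proof does not use any regularity of the contact line. It relies instead on Theorem \ref{thm:Lipschitz}, whose constant does not depend on the thickness, the knot type, or the contact set.

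The restriction to thin rods is the regime for which the Kirchhoff theory is intended, and by Theorem \ref{thm:thick} it cannot simply be dropped. It enters twice: Lemma \ref{lem:expansion} needs the chords between touching cross-sections to be short, and Lemma \ref{lem:chart} needs the rod to be nearly straight on the scale of its radius. We have not determined whether the equations hold for all, or almost all, radii between $r_0$ and the largest admissible one. For cross-sections other than disks we have proved only existence. The gap between touching parts of such a rod need not be uniformly convex in any direction, so the equilibrium equations would require a substitute for Lemma \ref{lem:key}.

\begin{thebibliography}{99}

\bibitem{BerYe01} F.~Bernatzki and R.~Ye. Minimal surfaces with an elastic boundary. \emph{Ann. Global Anal. Geom.}, 19:1--9, 2001.

\bibitem{BevLon24} G.~Bevilacqua and C.~Lonati. Effects of surface tension and elasticity on critical points of the Kirchhoff--Plateau problem. \emph{Boll. Unione Mat. Ital.}, 17:221--240, 2024.

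\bibitem{BLM19} G.~Bevilacqua, L.~Lussardi, and A.~Marzocchi. Soap film spanning an elastic link. \emph{Quart. Appl. Math.}, 77:507--523, 2019.

\bibitem{CFKS14} J.~Cantarella, J.~H.~G.~Fu, R.~Kusner, and J.~M.~Sullivan. Ropelength criticality. \emph{Geom. Topol.}, 18:1973--2043, 2014.

\bibitem{CiaNec87} P.~G.~Ciarlet and J.~Ne\v cas. Injectivity and self-contact in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 97:171--188, 1987.

\bibitem{Cla83} F.~H.~Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, New York, 1983.

\bibitem{DGM17} C.~De~Lellis, F.~Ghiraldin, and F.~Maggi. A direct approach to Plateau's problem. \emph{J. Eur. Math. Soc.}, 19:2219--2240, 2017.

\bibitem{DeRLus22} A.~De~Rosa and L.~Lussardi. On the anisotropic Kirchhoff--Plateau problem. \emph{Math. Eng.}, 4, 2022. arXiv:1907.00228.

\bibitem{EkeTem76} I.~Ekeland and R.~Temam. \emph{Convex Analysis and Variational Problems}. North-Holland, Amsterdam, 1976.

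\bibitem{GioMah12} L.~Giomi and L.~Mahadevan. Minimal surfaces bounded by elastic lines. \emph{Proc. R. Soc. A}, 468:1851--1864, 2012.

\bibitem{GFF16} G.~G.~Giusteri, P.~Franceschini, and E.~Fried. Instability paths in the Kirchhoff--Plateau problem. \emph{J. Nonlinear Sci.}, 26:1097--1132, 2016.

\bibitem{GLF17} G.~G.~Giusteri, L.~Lussardi, and E.~Fried. Solution of the Kirchhoff--Plateau problem. \emph{J. Nonlinear Sci.}, 27:1043--1063, 2017. Statements are quoted from arXiv:1606.05078.

\bibitem{HarPug16} J.~Harrison and H.~Pugh. Existence and soap film regularity of solutions to Plateau's problem. \emph{Adv. Calc. Var.}, 9:357--394, 2016.

\bibitem{KMS22} D.~King, F.~Maggi, and S.~Stuvard. Plateau's problem as a singular limit of capillarity problems. \emph{Comm. Pure Appl. Math.}, 75, 2022. arXiv:1907.00551.

\bibitem{RvM26} P.~Reiter and H.~von~der~Mosel. Elastic knots: compactness, contact, and variational structure. arXiv:2610.26823, 2026.

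\bibitem{Sch02} F.~Schuricht. Global injectivity and topological constraints for spatial nonlinearly elastic rods. \emph{J. Nonlinear Sci.}, 12:423--444, 2002.

\bibitem{SvM03} F.~Schuricht and H.~von~der~Mosel. Euler--Lagrange equations for nonlinearly elastic rods with self-contact. \emph{Arch. Ration. Mech. Anal.}, 168:35--82, 2003.

\bibitem{Sim83} L.~Simon. \emph{Lectures on Geometric Measure Theory}. Australian National University, Canberra, 1983.

\end{thebibliography}

\end{document}
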